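\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{An elementary construction of almost square norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca that every Banach space containing $c_0$ has an equivalent almost square norm. The new unit ball is written down directly, and the only tools are the Hahn--Banach theorem and the pigeonhole principle. A small change in the ball makes the bidual almost square too, with no separability assumption.
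\end{abstract}

\maketitle

\section{Introduction}

Almost square spaces were introduced by Abrahamsen, Langemets and Lima \cite{all} in connection with the diameter two properties: in such a space, all convex combinations of slices of the unit ball have diameter two. A Banach space $X$ is \textit{almost square (ASQ)} if, given $x_1,\ldots,x_r\in S_X$ and $\varepsilon>0$, there is $y\in S_X$ with
$$\Vert x_i\pm y\Vert\leq 1+\varepsilon\qquad (1\leq i\leq r).$$
The triangle inequality then gives $\Vert x_i\pm y\Vert\geq 1-\varepsilon$, so this amounts to asking for a sequence $(y_n)$ in $S_X$ such that $\Vert x_i\pm y_n\Vert\to1$ for each $i$.

It was shown in \cite{all} that ASQ spaces contain $c_0$, and that a space with a complemented copy of $c_0$ has an equivalent ASQ norm. Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite[Theorem 2.3]{blr} proved that any copy of $c_0$ suffices. They make the copy isometric, use the injectivity of $\ell_\infty$ to write $X^{**}=\ell_\infty\oplus Z$, renorm $\ell_\infty$ by means of a non-principal ultrafilter, and restrict the norm of the resulting $\ell_\infty$-sum to $X$. The statement also appears in the preprint \cite[Theorem 4.1]{alln}, with a norm obtained from the theorems of Sobczyk and Tychonoff, but the verification that this norm is ASQ is not included there.

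Two later constructions are close to ours. Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca \cite[Theorem 3.6]{acllr}, working with a copy $Y$ of $c_0(\kappa)$ for uncountable $\kappa$, avoid the bidual by taking the maximum of the quotient norm of $X/Y$ and a supremum of corrected Hahn--Banach extensions of the coordinate functionals. Their formula, combined with the ultrafilter of \cite{blr}, also works for $c_0$, and gives the shortest proof that we can extract from the literature. It still requires an ultrafilter limit and an argument for the equivalence of the norm. Abrahamsen, H\'ajek and Troyanski \cite[Section 3]{aht} built a bidual ASQ norm on $\ell_\infty$ without ultrafilters. They take an infinite sum of renormings of $\ell_\infty$, each defined by three families of functionals, and obtain $y$ as the difference of two basis vectors chosen in one block by the pigeonhole principle. They pass to other spaces through complemented subspaces.

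The purpose of this note is to prove the general theorem in one step, with no ultrafilter, weak-star compactness, bidual, projection or quotient, and with a norm whose equivalence needs no computation. We borrow the choice of $y$ from \cite[Lemmas 3.2 and 3.3]{aht}, and we extend the coordinate functionals as in \cite{acllr}. The simplification comes from the unit ball: we add the cube of $c_0$ to $B_X$ and cut the sum by one family of slabs. (Sums of multiples of $B_X$ and $B_{c_0}$ have been used before in diameter two renormings, for instance in \cite{blr2}.) The proof is in Section 2, where the converse is also included. In Section 3 we adapt it to remove the separability hypothesis from a theorem of \cite{aht} on biduals. Section 4 contains a variant and a question.

Let us fix the notation. Banach spaces are real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. If $B\subseteq X$ is bounded, convex and symmetric, and contains $B_X$, then its Minkowski functional $\nn{x}:=\inf\{t>0: x\in tB\}$ is an equivalent norm on $X$, and $B$ lies between the open and the closed unit balls of this norm.

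\section{A direct ASQ renorming}\label{secmain}

Let $K$ be the set of finitely supported vectors in the unit ball of a copy of $c_0$. A point of $B_X+K$ stays in this set when we add to it an element of $K$ supported on coordinates not yet used. We shall cut $B_X+K$ so that enough of these elements have norm one.

\begin{theorem}[{\cite[Theorem 2.3]{blr}}]\label{main}
Every Banach space $X$ containing an isomorphic copy of $c_0$ has an equivalent ASQ norm.
\end{theorem}

\begin{proof}
Index the unit vector basis of the copy of $c_0$ as $(e_{k,n})_{k,n\in\mathbb N}$, and let $f_{k,n}\in X^*$ be Hahn--Banach extensions of its coordinate functionals. These are uniformly bounded, so after multiplying the basis by a constant we may assume that $\Vert f_{k,n}\Vert\leq 1/4$. Call $(f_{k,n}(x))_{n}$ the \textit{$k$-th row} of $x\in X$, and let
$$\osc_k(x):=\sup_{m,n}\vert f_{k,m}(x)-f_{k,n}(x)\vert$$
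be its oscillation. Let $K$ be the bounded set of all finite sums $\sum a_{k,n}e_{k,n}$ with $\vert a_{k,n}\vert\leq1$, and put
\begin{equation}\label{ball}
B:=\{x\in B_X+K:\ \osc_k(x)\leq 1\ \text{ for every } k\}.
\end{equation}
This set is bounded, convex and symmetric, and it contains $B_X$. Hence its Minkowski functional $\nn{\cdot}$ is an equivalent norm, and $\osc_k\leq\nn{\cdot}$ for all $k$.

Since $B$ is dense in the new unit ball, it is enough to check the ASQ condition for $x_1,\ldots,x_r\in B$ and $\varepsilon>0$. Write $x_i=b_i+u_i$ with $b_i\in B_X$ and $u_i\in K$, and choose $k$ so that the $k$-th row of every $u_i$ is zero. Then the points $(f_{k,n}(x_1),\ldots,f_{k,n}(x_r))$, $n\in\mathbb N$, lie in $[-\frac14,\frac14]^r$. By the pigeonhole principle there are $m\neq n$ with
\begin{equation}\label{close}
\vert f_{k,m}(x_i)-f_{k,n}(x_i)\vert\leq\varepsilon\qquad(1\leq i\leq r).
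\end{equation}
Put $y:=\frac12(e_{k,m}-e_{k,n})$. We have $y\in B$ and $\osc_k(y)=1$, so $\nn{y}=1$.

By the choice of $k$, we have $x_i\pm y=b_i+(u_i\pm y)\in B_X+K$. Adding $\pm y$ to $x_i$ raises one of the two entries in \eqref{close} by $\frac12$, lowers the other by $\frac12$, and changes no other entry of any row. As the $k$-th row of $x_i$ lies in $[-\frac14,\frac14]$, these two entries become the largest and the smallest of that row. Therefore
\begin{equation}\label{osc}
\osc_k(x_i\pm y)=1\pm\big(f_{k,m}(x_i)-f_{k,n}(x_i)\big)\leq1+\varepsilon .
\end{equation}
Thus $x_i\pm y\in(1+\varepsilon)B$, and so $\nn{x_i\pm y}\leq1+\varepsilon$ for every $i$.
\end{proof}

The converse is due to Abrahamsen, Langemets and Lima \cite[Lemma 2.6]{all}. We include the standard argument, so that the characterization \cite[Corollary 2.4]{blr} is proved here in full.

\begin{corollary}
A Banach space has an equivalent ASQ norm if, and only if, it contains an isomorphic copy of $c_0$.
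\end{corollary}

\begin{proof}
By Theorem \ref{main}, it remains to find $c_0$ in an ASQ space $X$. If $x\neq0$ and $\Vert x/\Vert x\Vert\pm y\Vert\leq1+\varepsilon$, convexity gives $\Vert x\pm y\Vert\leq(1+\varepsilon)\max\{\Vert x\Vert,1\}$. Applying this at each step to the finitely many signed sums already formed, with $\varepsilon$ small enough, we choose $y_1,y_2,\ldots\in S_X$ such that $\Vert\sum_{n=1}^N\pm y_n\Vert<3/2$ for all $N$ and all signs. Let $z=\sum_{n=1}^Na_ny_n$ and $\vert a_m\vert=\max_n\vert a_n\vert$. By convexity, both $z$ and $z-2a_my_m$ have norm at most $\frac32\vert a_m\vert$. Hence
$$\tfrac12\vert a_m\vert\leq 2\vert a_m\vert-\Vert z-2a_my_m\Vert\leq\Vert z\Vert\leq\tfrac32\vert a_m\vert,$$
and $(y_n)$ is equivalent to the unit vector basis of $c_0$.
\end{proof}

\section{ASQ norms and bidual spaces}

By \cite[Theorem 3.9]{aht}, a separable Banach space containing $c_0$ can be renormed so that its bidual is ASQ. Separability is used there to complement $c_0$. The proof of Theorem \ref{main} needs no projection, and it reaches the bidual as soon as $y$ can be taken from a finite set fixed in advance. To arrange this we shrink $K$ by conditions which play the role of the averaging functionals of \cite{aht}.

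\begin{theorem}\label{bidual}
Every Banach space $X$ containing an isomorphic copy of $c_0$ has an equivalent norm for which both $X$ and $X^{**}$ are ASQ.
\end{theorem}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}, now scaled so that $\Vert f_{k,n}\Vert\leq1/8$. Split $\mathbb N$ into infinite sets $G_1,G_2,\ldots$ and put
$$K':=\Big\{u\in K:\ \sum_{k\in G_j}\sum_{n}\vert f_{k,n}(u)\vert\leq j\ \text{ for every } j\Big\}.$$
Define $B'$ by \eqref{ball} with $K'$ in place of $K$. Its Minkowski functional $\nn{\cdot}$ is again an equivalent norm. Fix $r,j\in\mathbb N$, put $\varepsilon:=1/j$, and take $R\subseteq G_j$ with $8rj$ elements. The finite set
$$W:=\{\tfrac12(e_{k,m}-e_{k,n}):\ k\in R,\ 1\leq m<n\leq j^r+1\}$$
is contained in $B'$, and $\nn{y}=1$ for every $y\in W$, as before.

Let $x_i=b_i+u_i\in B'$ for $1\leq i\leq r$, with $b_i\in B_X$ and $u_i\in K'$. Since $\sum_{k\in R}\sum_{i,n}\vert f_{k,n}(u_i)\vert\leq rj$, there is $k\in R$ such that $\vert f_{k,n}(u_i)\vert\leq1/8$ for all $i$ and $n$. So the $k$-th row of every $x_i$ lies in $[-\frac14,\frac14]$. Dividing $[-\frac14,\frac14]^r$ into $j^r$ equal cubes, we obtain \eqref{close} with $m<n\leq j^r+1$. Let $y\in W$ be the corresponding vector. The coefficients of $u_i\pm y$ have modulus at most $1$, the sum of their moduli over the rows in $G_j$ is at most $j+1$, and the other rows are those of $u_i$. Hence $u_i\pm y\in(1+\varepsilon)K'$. Together with \eqref{osc}, this gives $x_i\pm y\in(1+\varepsilon)B'$.

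We have shown that $(B')^r$ is contained in
$$\bigcup_{y\in W}\big\{(z_1,\ldots,z_r)\in (X^{**})^r:\ \nn{z_i\pm y}\leq1+\varepsilon\ \text{ for every } i\big\}.$$
This finite union is weak-star closed. By Goldstine's theorem it contains every $r$-tuple from the unit ball of $(X,\nn{\cdot})^{**}$. As $r$ and $j$ are arbitrary and $W\subseteq X$, both $X^{**}$ and $X$ are ASQ.
\end{proof}

For $X=c_0$ we recover the bidual ASQ norm on $\ell_\infty$ whose existence was proved in \cite[Theorem 3.4]{aht}.

\section{A remark and a question}

The norm of \cite{blr} has the further feature that $y$ can be taken from a fixed sequence isometrically equivalent to the basis of $c_0$. Cutting $B_X+K$ gives this as well, if one allows weak-star compactness and subtracts a limit functional as is done there.

\begin{remark}
Let $(e_n)$ be the unit vector basis of a copy of $c_0$ in $X$, let $(f_n)$ be Hahn--Banach extensions of its coordinate functionals, and let $f$ be a weak-star cluster point of $(f_n)$. Since $f$ vanishes on each $e_m$, the functionals $g_n:=f_n-f$ are biorthogonal to $(e_n)$. Rescale so that $\Vert g_n\Vert\leq1$, define $K$ as before, and take the Minkowski functional of
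$$B:=\{x\in B_X+K:\ \vert g_n(x)\vert\leq1\ \text{ for every } n\}.$$
Then $B\cap\operatorname{span}\{e_n:n\in\mathbb N\}=K$, so $(e_n)$ becomes isometrically equivalent to the basis of $c_0$. Given $\varepsilon>0$ and finitely many $x_i=b_i+u_i\in B$, there are infinitely many $n$ with $\max_i\vert g_n(x_i)\vert\leq\varepsilon$. Any such $n$ outside the supports of the $u_i$ satisfies $x_i\pm e_n\in(1+\varepsilon)B$.
\end{remark}

In \eqref{osc} the whole error comes from \eqref{close}, where the two entries cannot in general be made equal. So our argument does not settle the following question from \cite[Section 3]{acllr}.

\begin{question}
Does every Banach space containing $c_0$ have an equivalent norm which satisfies the definition of ASQ with $\varepsilon=0$?
\end{question}

\end{document}
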